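\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\ul}{\underline}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Parabolic Complex Monge-Amp\`ere Type Equations]
{A Short Proof of the Sharp Second Order Estimate for Parabolic Complex Monge-Amp\`ere Type Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of W.~Sun's sharp second order estimate and long time existence theorem for parabolic complex Monge-Amp\`ere type equations on closed Hermitian manifolds. Once a constant is added inside the logarithm in the Aubin--Yau test function, a single Cauchy--Schwarz inequality absorbs the torsion. We also derive both of Sun's convergence theorems from one argument, without Moser iteration, the $J$-functional or a Li--Yau inequality.
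\end{abstract}

\maketitle

\section{Introduction}
\label{sec-int}

Fix a closed connected Hermitian manifold $(M,\omega)$ of complex dimension $n\geq2$, a smooth real $(1,1)$ form $\chi$, a smooth function $\psi>0$ and an integer $1\leq\alpha\leq n$. Locally,
\[
\omega=\frac{\sqrt{-1}}2\sum_{i,j}g_{i\bar j}\,dz^i\wedge d\bar z^j,
\qquad
\chi=\frac{\sqrt{-1}}2\sum_{i,j}\chi_{i\bar j}\,dz^i\wedge d\bar z^j .
\]
A function $u$ is \emph{admissible} if $\chi_u:=\chi+\frac{\sqrt{-1}}2\p\bp u>0$. Our subject is the admissible solution of
\begin{equation}
\label{flow}
\frac{\p u}{\p t}=\ln\frac{\chi_u^n}{\chi_u^{n-\alpha}\wedge\omega^\alpha}-\ln\psi,
\qquad u(\cdot,0)=0 .
\end{equation}
Admissibility at $t=0$ means $\chi>0$, which is understood throughout. Any other smooth admissible initial value $u_0$ is covered by replacing $\chi$ with $\chi_{u_0}$. The \emph{cone condition}, written $\chi\in\mathscr C_\alpha(\psi)$, asks for an admissible $\ul u\in C^2(M)$ with
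\begin{equation}
\label{cone}
n\chi_{\ul u}^{n-1}>(n-\alpha)\,\psi\,\chi_{\ul u}^{n-\alpha-1}\wedge\omega^\alpha .
\end{equation}

The purpose of the flow is to produce a function $u$ and a constant $b$ such that
\begin{equation}
\label{elliptic}
\chi_u^n=e^b\psi\,\chi_u^{n-\alpha}\wedge\omega^\alpha,\qquad\chi_u>0 .
\end{equation}
The case $\alpha=n$ is the complex Monge-Amp\`ere equation. It was solved by Yau \cite{Yau} (see also \cite{Aubin78}) on K\"ahler manifolds and, after work of Cherrier \cite{Cherrier}, by Tosatti and Weinkove \cite{TWa,TWb} on Hermitian manifolds. Parabolic proofs are due to Cao \cite{Cao} and Gill \cite{Gill}. The case $\alpha=1$ is Donaldson's equation \cite{Donaldson}. For K\"ahler $\chi$ and $\omega$, with $\psi$ equal to
\begin{equation}
\label{constant}
c=\frac{\int_M\chi^n}{\int_M\chi^{n-\alpha}\wedge\omega^\alpha},
\end{equation}
Song and Weinkove \cite{SW} solved it under the cone condition, and Fang, Lai and Ma \cite{FLM} treated general $\alpha$. Sun \cite{Sun-e,Sun} then allowed Hermitian metrics and variable $\psi$.

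We give a new proof of the main theorem of \cite{Sun}. Here $\Delta=\sum g^{i\bar j}\p_i\bp_j$, and traces are taken with respect to $\omega$.

\begin{theorem}[Sun]
\label{thm-main}
If $\chi\in\mathscr C_\alpha(\psi)$, then \eqref{flow} has a smooth admissible solution on $M\times[0,\infty)$, and at every time $t$
\begin{equation}
\label{C2}
\Delta u+\tr\chi\leq Ce^{A(u-\inf_{M\times[0,t]}u)} .
\end{equation}
The constants $C$ and $A$ depend only on $M$, $\omega$, $\chi$, $\psi$ and $\ul u$.
\end{theorem}

We also reprove the two convergence theorems of \cite{Sun}. Put $d\mu=\omega^n/\int_M\omega^n$, $\tilde u=u-\int_Mu\,d\mu$ and $\osc=\sup_M-\inf_M$.

\begin{theorem}[Sun]
\label{thm-hermitian}
Let $\chi\in\mathscr C_\alpha(\psi)$ and $\chi^n\leq\psi\,\chi^{n-\alpha}\wedge\omega^\alpha$. Then $\osc u(\cdot,t)$ is bounded independently of $t$, and $\tilde u$ converges in $C^\infty(M)$ as $t\to\infty$. The limit solves \eqref{elliptic} for a unique $b\in\mathbb R$.
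\end{theorem}

\begin{theorem}[Sun]
\label{thm-kahler}
The same conclusions hold if $\omega$ and $\chi$ are K\"ahler, $\chi\in\mathscr C_\alpha(\psi)$ and $\psi\geq c$.
\end{theorem}

The obstacle to \eqref{C2} is torsion, which leaves a gradient term in the Aubin--Yau computation. The proofs in \cite{Sun,Sun-g}, like those for the Monge-Amp\`ere operator in \cite{TWc,Smith}, control this term by adding to the test function an expression of the form $1/(u-\inf u+1)$, due to Phong and Sturm \cite{PS}. This leads to two cases at the maximum point. The general theory of Sz\'ekelyhidi \cite{Sz} and Phong and T\^o \cite{PT} takes another route and bounds the complex Hessian in terms of the gradient.

Our test function is
\[
\ln(1+\lambda_1)-A(u-\ul u),
\]
where $\lambda_1$ is the largest eigenvalue of $\chi_u$. The bad third order term is then of the form $|a+\tau|^2/(1+\lambda_1)$ with $\tau$ bounded, the good one is $|a|^2/\lambda_1$, and the Cauchy--Schwarz inequality gives
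\begin{equation}
\label{CS}
\frac{|a+\tau|^2}{1+\lambda_1}\leq\frac{|a|^2}{\lambda_1}+|\tau|^2 .
\end{equation}
No gradient term survives, so the Phong--Sturm term and the two cases are not needed. The computation uses ordinary derivatives only, with no commutation formulas. We have not found this use of the added constant in the literature.

The two algebraic facts on which \cite{Sun} relies, strong concavity and the inequality of Fang, Lai and Ma, are proved below in a few lines each. We quote only classical results: maximum principles, short time existence, the Evans--Krylov and Schauder estimates and, for Theorems \ref{thm-hermitian} and \ref{thm-kahler}, the Riemannian Green function.

Section \ref{sec-pre} contains the two algebraic lemmas, and Section \ref{sec-C2} proves \eqref{C2}. Section \ref{sec-long} completes the proof of Theorem \ref{thm-main} and bounds the oscillation under a condition common to Theorems \ref{thm-hermitian} and \ref{thm-kahler}. Section \ref{sec-conv} proves convergence.

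\section{Preliminaries}
\label{sec-pre}

Write $X=\chi_u$ and $w=\Delta u+\tr\chi$, and let $\lambda_1\geq\dots\geq\lambda_n>0$ be the eigenvalues of $X$ with respect to $\omega$. We identify $(1,1)$ forms with their coefficient matrices. For a matrix, $S_\alpha$ denotes the $\alpha$-th elementary symmetric function of the eigenvalues, that is, the sum of the principal $\alpha\times\alpha$ minors. Equation \eqref{flow} reads
\begin{equation}
\label{flow-F}
\p_tu=F(g,X)-f,\qquad F(g,X)=-\ln S_\alpha(X^{-1}g),\qquad f=\ln\psi-\ln\tbinom n\alpha .
\end{equation}
We write $F(X)$ when $g$ is fixed, and set
\[
F^{i\bar j}=\frac{\p F}{\p X_{i\bar j}},\qquad
\cL=\p_t-\sum_{i,j}F^{i\bar j}\p_i\bp_j,\qquad
\cF=\sum_{i,j}F^{i\bar j}g_{i\bar j} .
\]
At any given point we can choose coordinates with
\begin{equation}
\label{diag}
g=I,\qquad X=\operatorname{diag}(\lambda_1,\dots,\lambda_n).
\end{equation}
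There the first variation of $F$ is
\begin{equation}
\label{first}
\delta F=\sum_iF^{i\bar i}(\delta X_{i\bar i}-\lambda_i\,\delta g_{i\bar i}),
\qquad F^{i\bar i}>0,\qquad\sum_iF^{i\bar i}\lambda_i=\alpha ,
\end{equation}
the last identity being Euler's relation for $S_\alpha$.

The first lemma is the matrix form of the strong concavity inequality of \cite{GLZ,FLM}. We prove it by the mechanism behind the Schwarz lemma: the logarithm of the norm of a holomorphic map is subharmonic. Let $F''$ be the Hessian of $F$ in $X$, extended complex bilinearly.

\begin{lemma}
\label{lem-concave}
Under \eqref{diag}, every complex $n\times n$ matrix $B$ satisfies
\[
F''(B,B^*)\leq-\sum_{i,j}F^{i\bar i}\frac{|B_{ij}|^2}{\lambda_j}.
\]
In particular, $F$ is concave in $X>0$.
\end{lemma}

\begin{proof}
For small $\zeta\in\mathbb C$ let
\[
Y(\zeta)=(X+\zeta B)X^{-1}(X+\zeta B)^*=X+\zeta B+\bar\zeta B^*+|\zeta|^2BX^{-1}B^* .
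\]
Then $Y^{-1}=E^*E$, where $E=X^{1/2}(X+\zeta B)^{-1}$ is holomorphic in $\zeta$. By the Cauchy--Binet formula, $S_\alpha(E^*E)$ is the sum of the squared moduli of all $\alpha\times\alpha$ minors of $E$. Its logarithm $-F(Y)$ is therefore subharmonic, and
\[
0\geq\p_\zeta\p_{\bar\zeta}F(Y)\big|_{\zeta=0}=F''(B,B^*)+\sum_iF^{i\bar i}(BX^{-1}B^*)_{ii}.
\]
This is the stated inequality. Taking $B$ Hermitian gives concavity.
\end{proof}

The second lemma replaces the inequality of \cite{FLM} quoted as Theorem 2.1 in \cite{Sun}. Deriving such inequalities from concavity is a known idea; see \cite{Guan,Sz} and especially \cite[Lemma 3.1]{Sun-g}. The version here needs no case distinction and no bound on $\p_tu$.

\begin{lemma}
\label{lem-cone}
Assume \eqref{cone}. There are $\epsilon,N>0$, depending only on $\omega$, $\chi_{\ul u}$ and $\psi$, such that every admissible solution of \eqref{flow-F} satisfies
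\[
\cL(u-\ul u)\geq\epsilon(1+\cF)-\frac{N\alpha}{\lambda_1}.
\]
\end{lemma}

\begin{proof}
Let $\eta$ range over the compact set of forms $\frac{\sqrt{-1}}2\xi\wedge\bar\xi$ of trace one, where $\xi$ is a $(1,0)$ covector at a point of $M$. Since $\eta\wedge\eta=0$, the top degree form
\[
(\chi_{\ul u}+N\eta)^n-\psi\,(\chi_{\ul u}+N\eta)^{n-\alpha}\wedge\omega^\alpha
\]
is affine in $N$, and \eqref{cone} says exactly that its slope is positive. By compactness there is one $N>0$ with $F(\chi_{\ul u}+N\eta)>f$ for all $\eta$, and then one $\epsilon>0$ with
\[
Y:=\chi_{\ul u}+N\eta-\epsilon\omega>0,\qquad F(Y)\geq f+\epsilon\qquad\text{for all }\eta .
\]
In coordinates \eqref{diag}, take $\xi=dz^1$. Concavity and \eqref{flow-F} give
\[
\epsilon\leq F(X)-f+\sum_iF^{i\bar i}(Y-X)_{i\bar i}=\cL(u-\ul u)+NF^{1\bar1}-\epsilon\cF .
\]
Finally, $F^{1\bar1}\leq\alpha/\lambda_1$ by \eqref{first}.
\end{proof}

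\section{The second order estimate}
\label{sec-C2}

In this section, constants and $O(1)$ terms are controlled by $M$, $\omega$, $\chi$, $\psi$ and $\ul u$.

\begin{proposition}
\label{prop-C2}
Assume \eqref{cone}. Every smooth admissible solution of \eqref{flow} on $M\times[0,T)$ satisfies \eqref{C2}, with $C$ and $A$ independent of $T$.
\end{proposition}

\begin{proof}
Fix $t<T$. With $A>0$ to be chosen, let
\[
Q=\ln(1+\lambda_1)-A(u-\ul u)
\]
attain its maximum over $M\times[0,t]$ at $(p,t_0)$. It is enough to prove $\lambda_1(p,t_0)\leq C$, for then $Q(x,t)\leq Q(p,t_0)$ gives
\[
w(x,t)\leq n\lambda_1(x,t)\leq n(1+C)\,e^{A\osc\ul u}\,e^{A(u(x,t)-u(p,t_0))},
\]
which implies \eqref{C2}. At time $0$ we have $X=\chi$, so we may assume $t_0>0$.

Choose holomorphic coordinates centered at $p$ such that \eqref{diag} holds at $(p,t_0)$ and
\begin{equation}
\label{coord}
\p_1g_{i\bar j}(p)=0\qquad\text{for all }i,j .
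\end{equation}
This is a variant of the coordinates of Guan and Li \cite{GL}. To obtain it, start from a fixed finite atlas and arrange \eqref{diag} by a linear change. Then substitute $z^j+\frac12\sum_{k,l}c^j_{kl}z^kz^l$ for $z^j$, where $c^j_{1i}=c^j_{i1}=-\p_1g_{i\bar j}(p)$ and the other coefficients vanish. This adds $c^j_{1i}$ to $\p_1g_{i\bar j}(p)$. Both changes have bounded coefficients, so the derivatives of $g$, $\chi$ and $f$ at $p$ up to order two are $O(1)$.

Put $W=g_{1\bar1}+X_{1\bar1}$. Near $p$ we have $W/g_{1\bar1}\leq1+\lambda_1$, with equality at $(p,t_0)$. So, as in \cite{HMW}, we may pass to the function $\ln W-\ln g_{1\bar1}-A(u-\ul u)$, which also has a maximum there. From now on everything is evaluated at $(p,t_0)$, where we obtain
\begin{equation}
\label{max}
A\,\cL(u-\ul u)\leq\cL\ln W+C\cF .
\end{equation}

Apply $\p_1\bp_1$ to \eqref{flow-F}. By \eqref{coord} and its conjugate, no first derivative of $g$ appears. With $B_{ij}=\p_1X_{i\bar j}$, formula \eqref{first} and Lemma \ref{lem-concave} give
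\begin{equation}
\label{twice}
\begin{aligned}
\p_tW&=\sum_iF^{i\bar i}\big(\p_1\bp_1X_{i\bar i}-\lambda_i\,\p_1\bp_1g_{i\bar i}\big)+F''(B,B^*)-\p_1\bp_1f\\
&\leq\sum_iF^{i\bar i}\Big(\p_1\bp_1X_{i\bar i}-\frac{|\p_1X_{i\bar1}|^2}{\lambda_1}\Big)+C .
\end{aligned}
\end{equation}
Since partial derivatives of $u$ commute,
\[
\p_i\bp_iW=\p_1\bp_1X_{i\bar i}+O(1),\qquad\p_iW=\p_1X_{i\bar1}+\tau_i,\qquad\tau_i=O(1).
\]
Using $W=1+\lambda_1$, then \eqref{twice}, and then \eqref{CS}, we find
\[
\begin{aligned}
W\,\cL\ln W&=\cL W+\sum_iF^{i\bar i}\frac{|\p_iW|^2}{1+\lambda_1}\\
&\leq C(1+\cF)+\sum_iF^{i\bar i}\Big(\frac{|\p_1X_{i\bar1}+\tau_i|^2}{1+\lambda_1}-\frac{|\p_1X_{i\bar1}|^2}{\lambda_1}\Big)\\
&\leq C'(1+\cF).
\end{aligned}
\]
As $W\geq1$, inequality \eqref{max} and Lemma \ref{lem-cone} yield
\[
A\epsilon(1+\cF)-\frac{AN\alpha}{\lambda_1}\leq C_0(1+\cF),
\]
with $C_0$ independent of $A$. For $A=(C_0+1)/\epsilon$ this gives $\lambda_1\leq AN\alpha$.
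\end{proof}

\section{Long time existence and uniform estimates}
\label{sec-long}

Equation \eqref{flow} is parabolic, so it has a smooth admissible solution on a maximal interval $[0,T)$. Differentiating in $t$ gives $\cL(\p_tu)=0$. By the maximum principle,
\begin{equation}
\label{ut}
\sup_M\p_tu\ \text{ is nonincreasing},\qquad|\p_tu|\leq\sup_M|F(\chi)-f| .
\end{equation}

As in \cite{Sun}, higher regularity comes from the Evans--Krylov theorem \cite{Evans,Krylov,LWang}. We use it in the following form. Let $v$ be a bounded smooth solution of
\begin{equation}
\label{bellman}
\p_tv=\inf_Y\Big\{\sum_{k,l}a_Y^{kl}(x)\frac{\p^2v}{\p x^k\p x^l}+h_Y(x)\Big\}
\end{equation}
in $P_r=B_r\times(-r^2,0]\subset\mathbb R^{2n}\times\mathbb R$. Suppose that $\Lambda^{-1}I\leq a_Y\leq\Lambda I$, and that $a_Y$ and $h_Y$ have $C^2$ norms at most $\Lambda$, for every index $Y$. Then $\|v\|_{C^{2+\gamma,1+\gamma/2}(P_{r/2})}\leq C$, where $\gamma\in(0,1)$ and $C$ depend only on $n$, $\Lambda$, $r$ and $\sup|v|$. The reduction of a complex equation to this real statement is standard; compare \cite{TWWY}.

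\begin{lemma}
\label{lem-higher}
If $w$ and $\osc u$ are bounded for $0\leq t<T\leq\infty$, then $\chi_u$ is uniformly equivalent to $\omega$, and every derivative of $u$ of positive order is bounded on $M\times[0,T)$.
\end{lemma}

\begin{proof}
By \eqref{flow-F} and \eqref{ut}, $\lambda_n^{-1}\lambda_1^{1-\alpha}\leq S_\alpha(X^{-1}g)\leq C$. Since $\lambda_1\leq w$, this bounds $\lambda_n$ from below. In each of finitely many coordinate balls, $X$ thus stays in a compact set $\mathcal K$ of positive matrices. By concavity,
\[
F(g,X)=\min_{Y\in\mathcal K}\Big\{F(g,Y)+\sum_{i,j}F^{i\bar j}(g,Y)\big(\chi_{i\bar j}+\p_i\bp_ju-Y_{i\bar j}\big)\Big\},
\]
so \eqref{flow-F} has the form \eqref{bellman}. On cylinders of a fixed small size, $u$ minus a suitable constant is uniformly bounded, by \eqref{ut} and the bound on $\osc u$. We get uniform $C^{2+\gamma,1+\gamma/2}$ bounds on the smaller cylinders. The Schauder estimates for the differentiated equation then bound all higher derivatives. This covers all times outside a compact initial interval, on which $u$ is smooth.
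\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose $T<\infty$. Then $u$ is bounded by \eqref{ut}, and so $w$ is bounded by Proposition \ref{prop-C2}. By Lemma \ref{lem-higher}, $u(\cdot,t)$ converges smoothly to an admissible function as $t\to T$. Short time existence continues the solution past $T$, a contradiction. Hence $T=\infty$, and \eqref{C2} is Proposition \ref{prop-C2}.
\end{proof}

We turn to estimates that are uniform in time. That an inequality like \eqref{C2} bounds the oscillation was shown by Weinkove \cite{Weinkove} and by Tosatti and Weinkove \cite{TWa}, using Moser iteration. Two applications of Green's formula are enough.

\begin{lemma}
\label{lem-osc}
Let $K,A>0$, and let $\phi\in C^\infty(M)$ satisfy $\inf_M\phi=0$ and $-K\leq\Delta\phi\leq Ke^{A\phi}$. Then $\sup_M\phi\leq C(M,\omega,K,A)$.
\end{lemma}

\begin{proof}
A positive constant multiple $D$ of the Laplace--Beltrami operator has the form $D=\Delta+V$, with $V$ a smooth vector field. Its Green function (see \cite[Chapter 4]{Aubin}) satisfies, for all smooth $h$,
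\[
h(x)=\int_Mh\,d\mu-\int_MG(x,\cdot)\,Dh\,d\mu,\qquad0\leq G(x,y)\leq C\,d(x,y)^{2-2n}.
\]
In particular, $G(x,\cdot)$ is uniformly bounded in $L^{(n+1)/n}$.

Put $m=\sup_M\phi$ and $\rho=1+m-\phi\geq1$. Since $|V\phi|\leq C|\p\phi|$,
\begin{align*}
D\ln\rho&=-\frac{\Delta\phi}\rho-\frac{V\phi}\rho-\frac{|\p\phi|^2}{\rho^2}\leq C,\\
De^{-2A\phi}&=e^{-2A\phi}\big(-2A\Delta\phi-2AV\phi+4A^2|\p\phi|^2\big)\geq-Ce^{-A\phi}.
\end{align*}
Green's formula for $\ln\rho$ at a maximum point of $\phi$ gives $\int_M\ln\rho\,d\mu\leq C$. For $e^{-2A\phi}$ at a minimum point $x$ of $\phi$, it gives
\[
1\leq\int_M\big(1+CG(x,\cdot)\big)e^{-A\phi}\,d\mu\leq C\|e^{-A\phi}\|_{L^{n+1}} .
\]
Thus $\int_Me^{-a\phi}d\mu\geq1/C$ for $a=(n+1)A$. Now multiply the inequality $\ln(1+m)\leq\ln\rho+\phi$ by $e^{-a\phi}\leq1$ and integrate:
\[
\frac{\ln(1+m)}C\leq\int_M\ln\rho\,d\mu+\int_M\phi\,e^{-a\phi}\,d\mu\leq C+\frac1a .\qedhere
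\]
\end{proof}

It remains to compare $\inf_{M\times[0,t]}u$ with $\inf_Mu(\cdot,t)$. For this we need only the following condition:
\begin{equation}
\label{H}
\text{no smooth admissible $v$ satisfies $F(\chi_v)>f$ on all of $M$.}
\end{equation}
It says that $\sup_v\min_M(F(\chi_v)-f)\leq0$; this max-min quantity appears in the work of Guo and Song \cite{GS} on the elliptic equation.

Condition \eqref{H} holds in Theorem \ref{thm-hermitian}, because $F(\chi_v)\leq F(\chi)\leq f$ at a maximum point of $v$. It holds in Theorem \ref{thm-kahler}, because Stokes' theorem gives
\[
\int_M\chi_v^n=c\int_M\chi_v^{n-\alpha}\wedge\omega^\alpha\leq\int_M\psi\,\chi_v^{n-\alpha}\wedge\omega^\alpha .
\]

\begin{theorem}
\label{thm-uniform}
Under \eqref{cone} and \eqref{H}, both $\osc u$ and $w$ are bounded for all $t\geq0$ by a constant depending only on $M$, $\omega$, $\chi$, $\psi$ and $\ul u$.
\end{theorem}

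\begin{proof}
For $s<t$, the time average $v=\frac1{t-s}\int_s^tu(\cdot,\sigma)\,d\sigma$ is admissible, and by concavity
\[
F(\chi_v)-f\geq\frac1{t-s}\int_s^t\big(F(\chi_u)-f\big)\,d\sigma=\frac{u(\cdot,t)-u(\cdot,s)}{t-s}.
\]
By \eqref{H}, the right side is nonpositive somewhere. Hence
\begin{equation}
\label{inf-sup}
\inf_Mu(\cdot,t)\leq\sup_Mu(\cdot,s)\qquad\text{whenever }s\leq t .
\end{equation}

Given $t$, choose $s\leq t$ with $\inf_Mu(\cdot,s)=\inf_{M\times[0,t]}u$. By \eqref{C2} and $w>0$, Lemma \ref{lem-osc} applies to $u(\cdot,s)-\inf_Mu(\cdot,s)$ and gives $\osc u(\cdot,s)\leq C_1$. Then \eqref{inf-sup} shows that $\inf_Mu(\cdot,t)\leq\inf_{M\times[0,t]}u+C_1$, so \eqref{C2} implies
\[
w(\cdot,t)\leq Ce^{AC_1}e^{A(u(\cdot,t)-\inf_Mu(\cdot,t))} .
\]
A second application of Lemma \ref{lem-osc} bounds $\osc u(\cdot,t)$, and with it $w(\cdot,t)$.
\end{proof}

\section{Convergence of the parabolic flow}
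\label{sec-conv}

A standard compactness argument with the strong maximum principle now takes the place of the Harnack inequality in \cite{Sun}.

\begin{proof}[Proof of Theorems \ref{thm-hermitian} and \ref{thm-kahler}]
Theorem \ref{thm-uniform} gives the oscillation bound and shows that Lemma \ref{lem-higher} applies with $T=\infty$. By \eqref{ut}, the limit $b=\lim_{t\to\infty}\sup_M\p_tu$ exists.

Let $t_k\to\infty$. A subsequence of the functions
\[
u(x,t_k+t)-\int_Mu(\cdot,t_k)\,d\mu
\]
converges smoothly on $M\times[-1,0]$ to an admissible solution $U$ of \eqref{flow-F}, and $\sup_M\p_tU=b$ at every time. Since $\p_tU$ solves the linearized equation, the strong maximum principle forces $\p_tU\equiv b$. Thus a subsequence of $\tilde u(\cdot,t_k)$ converges smoothly to $U(\cdot,0)$, which has mean zero and solves \eqref{elliptic}.

Such a solution is unique. Indeed, let $(u_1,b_1)$ and $(u_2,b_2)$ solve \eqref{elliptic}. Comparing the equations at a maximum and at a minimum of $u_1-u_2$ gives $b_1=b_2$. Then
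\[
\sum_{i,j}\Big(\int_0^1F^{i\bar j}\big(s\chi_{u_1}+(1-s)\chi_{u_2}\big)\,ds\Big)\p_i\bp_j(u_1-u_2)=0,
\]
so $u_1-u_2$ is constant by the strong maximum principle. All subsequential limits of $\tilde u$ therefore coincide, and $\tilde u$ converges in $C^\infty(M)$.
\end{proof}

\end{document}
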